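\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\STr}{\mathrm{STr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\md}[1]{\langle #1\rangle}
\newcommand{\tw}{\left[\begin{array}{c}\theta\\ \phi\end{array}\right]}

\begin{document}

\title{Zhu Recursion for $\mathbb{R}$-graded Vertex Operator Superalgebras
from a Single Commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the recursion formula of Mason, Tuite and Zuevsky
for torus $n$-point functions of a vertex operator superalgebra with a real
grading and an automorphism $g$ of arbitrary order. Up to a zero mode, we
obtain the inserted vertex operator from a commutator with $gq^{L(0)}$. The
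recursion formula is then the Leibniz rule for one commutator, whose
supertrace is zero. All multipliers are treated together and no convergence
is assumed.
\end{abstract}

\section{Introduction}

This paper concerns the formula on which most calculations of genus one
correlation functions for vertex operator algebras are based. Zhu \cite{Z}
showed that an $(n+1)$-point function on the torus is a zero mode term plus a
combination of $n$-point functions with Weierstrass functions as
coefficients. His formula was extended to automorphisms of finite order in
\cite{DLM} and to superalgebras in \cite{DZ}. Mason, Tuite and Zuevsky
\cite[Theorem 3.6]{MTZ} proved it for an $\mathbb{R}$-graded Vertex Operator
Superalgebra (VOSA) and an automorphism of any order, where the coefficients
are twisted Weierstrass functions $P_k$ with multipliers
$(\theta,\phi)\in U(1)\times U(1)$. Their formulas for free fermions rest on
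this theorem, which we reprove here in full generality.

The proof in \cite{MTZ} follows Zhu. Each mode of the inserted state is
carried around the trace and the resulting linear equation is solved. The
solutions are rewritten by means of a binomial identity and resummed. A
reflection formula for $P_k$, obtained there from a double sum
representation, corrects the arguments, and a separately proved sum rule
removes a term left over when $(\theta,\phi)=(1,1)$. The shortest version of
this argument known to us is that of Bringmann, Krauel and Tuite
\cite[Section 3.2]{BKT}, for integral weights. It quotes the binomial
identity and the reflection formula, and reaches the exceptional multiplier
by a limit. Milas \cite[Appendix B]{Mi} and Huang \cite[Section 2]{H} treat
the untwisted case by inverting a $q$-difference operator on the trace, away
from the constant term. There are also short derivations from Liouville's
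theorem, e.g.\ \cite[Section 4.2.2]{BR}, but these presuppose convergence and
meromorphic continuation, which are not among the hypotheses here.

Our proof uses one operator $W$, obtained by multiplying the modes of the
inserted state by the Fourier coefficients of $P_1$. With $X_1,\ldots,X_n$
the remaining vertex operators and $B=gq^{L(0)-c/24}$, the theorem is the
identity
\begin{equation*}
\STr\,[W,\,BX_1\cdots X_n]=0
\end{equation*}
expanded by the Leibniz rule. The factor $B$ contributes the $(n+1)$-point
function and the zero mode term, and the factor $X_r$ contributes the $r$th
term of the recursion. No equation for traces is solved, and we need no
reflection formula, sum rule or limit. The case $(\theta,\phi)=(1,1)$ requires
no separate argument, and the sum rule becomes a corollary. The binomial
identity is replaced by a substitution in a residue.

The two underlying facts, the commutator formula and cyclicity of the trace,
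are the ones Zhu used, and each Fourier coefficient of the identity above is
a multiple of the relation with which the earlier algebraic proofs begin. Our
contribution is the choice of $W$, which makes their subsequent steps
unnecessary. Lemma \ref{Lemma_comm} is known \cite{Z}, \cite{MTZ}, and we prove
it by the change of variable used in \cite{Z} and \cite[Section 1]{H}. There
are also precedents in physics. For free fields the use of cyclicity goes back
to Gaudin's proof of the thermal Wick theorem \cite{G}, and pairing a field
with a Green's function is the usual way to obtain Ward identities on a torus
\cite{EO}.

Section 2 contains the one property of twisted Weierstrass functions that we
need. In Section 3 we define the $n$-point functions and prove the recursion
formula. Section 4 illustrates it for the rank two fermion VOSA. Supertraces
of formal series are dealt with in the Appendix.

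Throughout, $\tau$ lies in the upper half plane and $q^s=e^{2\pi i\tau s}$.
For any symbol $z$ we write $q_z^s=e^{sz}$. Parity is denoted by $p(\cdot)$,
and $[A,C]=AC-(-1)^{p(A)p(C)}CA$. Results of \cite{MTZ} are numbered as in the
arXiv version.

\section{Twisted Elliptic Functions}

Fix $\theta,\phi\in U(1)$ with $\phi=e^{2\pi i\lambda}$ and $0\le\lambda<1$,
and put $\delta=\delta_{\theta,1}\delta_{\phi,1}$. The index $s$ always runs
over $\mathbb{Z}+\lambda$. For $k\ge1$ and $|q|<|q_z|<1$, the twisted
Weierstrass function of \cite{DLM}, \cite{MTZ} is
\begin{equation}
P_k(z)=P_k\tw(z,\tau)=\frac{(-1)^k}{(k-1)!}
{\sum_s}'\,\frac{s^{k-1}q_z^s}{1-\theta^{-1}q^s},  \label{Pk}
\end{equation}
where the term $s=0$ is left out if $\delta=1$. Define
\begin{equation*}
a_s=\frac{1}{1-\theta q^{-s}},
\qquad\text{except that } a_0=1 \text{ if } \delta=1.
\end{equation*}
Then $P_1(z)=\sum_s(a_s-1)q_z^s$ and
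\begin{equation}
(1-\theta q^{-s})\,a_s=1-\delta\,\delta_{s,0}.  \label{key}
\end{equation}
The recursion formula involves $P_k$ on the other side of the circle
$|q_z|=1$, where the expansion is as follows.

\begin{lemma}
\label{Lemma_P} For $m\ge0$, $P_{m+1}$ continues meromorphically to
$|q|<|q_z|<|q|^{-1}$, and
\begin{equation}
P_{m+1}(z)=\sum_s\frac{(-s)^m}{m!}\,a_sq_z^s
\qquad\text{for } 1<|q_z|<|q|^{-1}.  \label{Pout}
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Since $P_{m+1}=\frac{1}{m!}(-\partial_z)^mP_1$, we
may take $m=0$. Summing a geometric series gives
\begin{equation*}
P_1(z)=\frac{q_z^\lambda}{q_z-1}+\sum_{s\ge0}a_sq_z^s+\sum_{s<0}(a_s-1)q_z^s.
\end{equation*}
Both sums have coefficients $O(|q|^{|s|})$, so they converge for
$|q|<|q_z|<|q|^{-1}$. For $|q_z|>1$ the first term equals $\sum_{s<0}q_z^s$.
$\square$

\begin{remark}
\label{Remark_P} Comparing the two expansions by means of (\ref{key}) gives
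$P_1(z+2\pi i\tau)=\theta P_1(z)-\delta$, which continues each $P_k$ to all
of $\mathbb{C}$.
\end{remark}

\section{$n$-Point Functions for $\mathbb{R}$-Graded VOSAs}

\subsection{Vertex Operators}

Let $V$ be an $\mathbb{R}$-graded VOSA of central charge $c$, with vertex
operators $Y(v,x)=\sum_{k\in\mathbb{Z}}v(k)x^{-k-1}$. Let $M=\bigoplus_hM_h$
be a $V$-module. As usual, the $L(0)$-eigenspaces $M_h$ are finite dimensional
superspaces and $\mathrm{Re}\,h$ is bounded below. States are taken to have
definite parity. We use two standard facts \cite{FHL}, \cite{K}. If $v$ has
weight $\wt(v)$, then $v(k)$ raises weights by $\wt(v)-k-1$ on both $V$ and
$M$. Secondly,
\begin{equation}
[v(k),Y_M(u,x)]=\sum_{j\ge0}\binom{k}{j}x^{k-j}\,Y_M(v(j)u,x).  \label{comm}
\end{equation}

Write $X(u,z)=Y_M(q_z^{L(0)}u,q_z)$. If $e^{2\pi i\wt(v)}=\phi$ then
\begin{equation*}
X(v,z)=\sum_s v\md{s}\,q_z^s,\qquad v\md{s}=v(\wt(v)-1-s),
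\end{equation*}
and $v\md{s}$ maps $M_h$ to $M_{h+s}$. The zero mode $o(v)$ is $v\md{0}$ if
$\phi=1$, and $0$ otherwise. Zhu's square bracket modes are defined by
\begin{equation*}
Y[v,t]=\sum_{m\in\mathbb{Z}}v[m]t^{-m-1}=e^{t\,\wt(v)}\,Y(v,e^t-1).
\end{equation*}
For each $u\in V$ we have $v[m]u=0$ for large $m$, so the sums over $m\ge0$
below are finite.

\begin{lemma}
\label{Lemma_comm} For all $u\in V$,
\begin{equation*}
[v\md{s},X(u,w)]=q_w^{-s}\sum_{m\ge0}\frac{(-s)^m}{m!}\,X(v[m]u,w).
\end{equation*}
\end{lemma}

\noindent\textbf{Proof.} Put $k=\wt(v)-1-s$. Since
$v(j)q_w^{L(0)}=q_w^{j+1-\wt(v)}q_w^{L(0)}v(j)$, the left side is
$q_w^{-s}X(u',w)$ by (\ref{comm}), where
\begin{equation*}
u'=\sum_{j\ge0}\binom{k}{j}v(j)u=\Res_y\,(1+y)^kY(v,y)u
=\Res_t\,e^{-st}\,Y[v,t]u.
\end{equation*}
The last step is the substitution $y=e^t-1$, $dy=e^t\,dt$. Now expand
$e^{-st}$. $\square$

\subsection{Torus $n$-Point Functions}

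Let $g$ be an automorphism of $V$ which preserves parity. We assume that $g$
also acts on $M$, preserving parity, with $gY_M(u,x)g^{-1}=Y_M(gu,x)$. In
particular $g$ commutes with $L(0)$. For $v_1,\ldots,v_n\in V$ put
\begin{equation*}
X_r=X(v_r,z_r),\qquad B=gq^{L(0)-c/24}.
\end{equation*}
The $n$-point function is
\begin{align*}
F_M(g;(v_1,z_1),\ldots,(v_n,z_n);\tau)
&=\STr_M\big(gX_1\cdots X_nq^{L(0)-c/24}\big)\\
&=\STr_M(BX_1\cdots X_n).
\end{align*}
The two supertraces agree because only the part of $X_1\cdots X_n$ which
commutes with $L(0)$ contributes. We regard $F_M$ as a formal series in
$q_{z_1},\ldots,q_{z_n}$ and $q$. Correspondingly, $P_{m+1}$ stands for the
series (\ref{Pout}), with $a_s$ expanded in powers of $q^{|s|}$ for $s\ne0$.
The Appendix shows that the products which occur are well defined, and
Remark \ref{Remark_main} (i) gives the passage to functions.

\subsection{The Zhu Recursion Formula}

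\begin{theorem}[{\cite[Theorem 3.6]{MTZ}}]
\label{Theorem_main} Let $v\in V$ have weight $\wt(v)\in\mathbb{R}$, let
$\phi=e^{2\pi i\wt(v)}$, and suppose that $gv=\theta^{-1}v$ with
$\theta\in U(1)$. For $v_1,\ldots,v_n\in V$ put
$\epsilon_r=(-1)^{p(v)(p(v_1)+\cdots+p(v_{r-1}))}$. Then
\begin{align}
&F_M(g;(v,z),(v_1,z_1),\ldots,(v_n,z_n);\tau)\notag\\
&\quad=\delta_{\theta,1}\delta_{\phi,1}\,
\STr_M\big(g\,o(v)X_1\cdots X_nq^{L(0)-c/24}\big)\notag\\
&\qquad+\sum_{r=1}^n\sum_{m\ge0}\epsilon_r\,P_{m+1}\tw(z-z_r,\tau)\notag\\
&\qquad\qquad\cdot
F_M(g;(v_1,z_1),\ldots,(v[m]v_r,z_r),\ldots,(v_n,z_n);\tau).  \label{rec}
\end{align}
\end{theorem}

\noindent\textbf{Proof.} Define
\begin{equation*}
W=\sum_s a_s\,v\md{s}\,q_z^s.
\end{equation*}
Lemma \ref{Lemma_comm} and (\ref{Pout}) give
\begin{equation}
[W,X_r]=\sum_{m\ge0}P_{m+1}(z-z_r)\,X(v[m]v_r,z_r).  \label{WX}
\end{equation}
Since $g^{-1}v=\theta v$ and $v\md{s}$ raises weights by $s$, we have
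$v\md{s}B=\theta q^{-s}Bv\md{s}$. Hence (\ref{key}) gives
\begin{equation}
[W,B]=-B\big(X(v,z)-\delta\,o(v)\big).  \label{WB}
\end{equation}
A commutator has supertrace zero (Lemma \ref{Lemma_str}), so by the Leibniz
rule
\begin{align*}
0&=\STr_M[W,BX_1\cdots X_n]\\
&=\STr_M\big([W,B]X_1\cdots X_n\big)
+\sum_{r=1}^n\epsilon_r\,\STr_M\big(BX_1\cdots[W,X_r]\cdots X_n\big).
\end{align*}
By (\ref{WX}) and (\ref{WB}), this is (\ref{rec}). $\square$

\begin{remark}
\label{Remark_main} (i) Suppose that the supertraces on the right of
(\ref{rec}) converge absolutely at $(z_1,\ldots,z_n,\tau)$. The series
(\ref{Pout}) remains absolutely convergent after the $a_s$ are expanded. Thus
the left side converges absolutely whenever $1<|q_{z-z_r}|<|q|^{-1}$ for all
$r$, and (\ref{rec}) is an equality of functions there. By Remark
\ref{Remark_P}, the right side is its meromorphic continuation in $z$.

(ii) The proof applies to any coefficients $a_s$ satisfying (\ref{key}), with
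$P_{m+1}$ defined by (\ref{Pout}). If $\delta=1$ then $a_0$ is unconstrained,
and varying it shows that
\begin{equation*}
\sum_{r=1}^n\epsilon_r\,
F_M(g;(v_1,z_1),\ldots,(v[0]v_r,z_r),\ldots,(v_n,z_n);\tau)=0.
\end{equation*}
This is the sum rule which enters the proof in \cite{MTZ}.

(iii) By Lemma \ref{Lemma_comm}, moving $X(v,z)$ to the right of
$X_1,\ldots,X_j$ introduces the sign $\epsilon_{j+1}$ and replaces $a_s$ by
$a_s-1$ in the terms with $r\le j$. These are the coefficients of (\ref{Pk}).
So the same formula holds for every position of $v$, with each $P_{m+1}$
expanded in the appropriate annulus.
\end{remark}

\section{The Rank Two Fermion VOSA}

As an illustration, let $V=M$ be generated by odd states $\psi^\pm$ with
\begin{equation*}
[\psi^+(k),\psi^-(l)]=\delta_{k+l+1,0},\qquad[\psi^\pm(k),\psi^\pm(l)]=0.
\end{equation*}
For $\kappa\in\mathbb{R}$ choose the conformal vector for which
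$\wt(\psi^\pm)=\frac12\mp\kappa$, and let $g\psi^\pm=\theta^{\mp1}\psi^\pm$.
Take $v=\psi^+$. For $m\ge0$ we have $\psi^+[m]\psi^-=\delta_{m,0}\mathbf{1}$
and $\psi^+[m]\psi^+=0$, so the commutators (\ref{WX}) are scalars:
\begin{equation*}
[W,X(\psi^-,y)]=P_1(z-y),\qquad[W,X(\psi^+,x)]=0.
\end{equation*}
For $(\theta,\phi)\ne(1,1)$, induction on $n$ now gives
\begin{multline*}
F_V(g;(\psi^+,x_1),\ldots,(\psi^+,x_n),(\psi^-,y_n),\ldots,(\psi^-,y_1);\tau)\\
=\det\big(P_1(x_i-y_j)\big)_{1\le i,j\le n}\;\STr_V(B).
\end{multline*}
Indeed, the term of (\ref{rec}) belonging to $y_j$ has sign $(-1)^{j-1}$, so
(\ref{rec}) is the expansion of the determinant along its first row. This is
the generating function of \cite[Proposition 6.4]{MTZ}, with the states
reordered by an even permutation.

\appendix
\section{Appendix: Supertraces of Formal Series}

Let $\mathcal{S}$ be the space of formal sums $\sum_hc_hq^h$ in which
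$\mathrm{Re}\,h$ is bounded below. The exponents are allowed to accumulate.
For $s\ne0$, $\mathcal{S}$ is a vector space over the field
$\mathbb{C}((q^{|s|}))$, because each coefficient of a product is a finite
sum. This field contains $a_s$, while $a_0$ is a constant. Hence elements of
$\mathcal{S}$ may be multiplied by $a_s$, and (\ref{key}) may be applied to
them.

Let $C$ and $C'$ be products of modes of homogeneous states. If $C'C$
preserves weights, we set
\begin{equation*}
\STr_M(C'BC)=\sum_h\STr_{M_h}(C'BC),
\end{equation*}
where $\STr_{M_h}$ is the trace on the even part of $M_h$ minus the trace on
the odd part. Otherwise we set $\STr_M(C'BC)=0$. The terms of the sum are
multiples of distinct powers of $q$, and the sum lies in $\mathcal{S}$.
Supertraces involving $W$ and the $X_r$ are taken coefficient by coefficient
in $q_z,q_{z_1},\ldots,q_{z_n}$. Each power of $q_z$ involves a single $s$, so
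no infinite sum over $s$ arises in the proof of Theorem \ref{Theorem_main}.

\begin{lemma}
\label{Lemma_str} If $C$ is a product of modes of homogeneous states, then
$\STr_M[v\md{s},BC]=0$.
\end{lemma}

\noindent\textbf{Proof.} Both terms of the commutator have supertrace zero
unless $C$ lowers weights by $s$ and $p(C)=p(v)$. In that case
$v\md{s}:M_h\to M_{h+s}$ and $BC:M_{h+s}\to M_h$ are maps of the same parity
between finite dimensional superspaces. Therefore
\begin{equation*}
\STr_{M_{h+s}}\big(v\md{s}BC\big)=(-1)^{p(v)}\,\STr_{M_h}\big(BCv\md{s}\big).
\end{equation*}
Both sides are multiples of $q^{h-c/24}$, and summing over $h$ gives the
result. $\square$

\end{document}
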